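\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LR}[1]{{\langle {#1} \rangle}}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\diag}{\operatorname{diag}}

\title[A short proof of subcritical well-posedness for the ZK equation]{A short proof of subcritical well-posedness for the Zakharov-Kuznetsov equation in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A theorem of Herr and Kinoshita states that the Zakharov-Kuznetsov equation is locally well-posed in $H^s(\R^d)$ if $d\geq 3$ and $s>(d-4)/2$. A short and elementary proof is given. The Cauchy-Schwarz inequality reduces the underlying bilinear estimate to measuring the intersection of two thickened quadrics, and these quadrics are shown to have only non-degenerate tangencies. The argument also recovers Kinoshita's range $s>-1/4$ in dimension two.
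\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the Cauchy problem
\begin{equation}\label{eq:ZK}
\begin{split}
\partial_t u+\partial_x\Delta u={}&\partial_x u^2 \quad\text{in }(-T,T)\times\R^d,\\
u(0,\cdot)={}&u_0\in H^s(\R^d),
\end{split}
\end{equation}
where $x$ is the first of the $d$ space variables and $\Delta$ acts on all of them. Zakharov and Kuznetsov \cite{ZK74} proposed this multidimensional version of the Korteweg-de Vries equation to describe ion-acoustic waves in a plasma with a magnetic field. The map $u\mapsto\lambda^2u(\lambda^3\,\cdot,\lambda\,\cdot)$ preserves both the equation and the $\dot H^{s_c}$-norm of the data, where
\[
s_c:=\frac{d-4}{2}.
\]
We give a new proof of the following result of Herr and Kinoshita \cite[Theorem 1.1]{HK23}.

\begin{thm}\label{thm:main}
If $d\geq3$ and $s>s_c$, then \eqref{eq:ZK} is locally well-posed in $H^s(\R^d)$. More precisely, there is $b>\frac12$ with the following property. For each $R>0$ there is $T>0$ such that every $u_0$ with $\|u_0\|_{H^s}<R$ gives rise to a unique solution $u\in X^{s,b}_T\subset C([-T,T];H^s(\R^d))$. The map $u_0\mapsto u$ is Lipschitz continuous and analytic on this ball, and $u$ is real-valued if $u_0$ is.
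\end{thm}

The spaces $X^{s,b}_T$ are recalled in Subsection \ref{subsec:not}. In combination with the conservation of mass and energy, the theorem yields global solutions for real data in $L^2(\R^3)$, and for real data in $H^1(\R^4)$ of small mass, see \cite[Corollary 1.2]{HK23}.

\subsection*{Previous results}
For $d=2$, the threshold $s>1/2$ of Gr\"unrock and Herr \cite{GH14} and of Molinet and Pilod \cite{MP15} was lowered to $s>-1/4$ by Kinoshita \cite{Ki21}. For $d=3$, the range $s>9/8$ is due to Linares and Saut \cite{LS09} and the range $s>1$ to Ribaud and Vento \cite{RV12}, see also \cite{MP15}. The whole subcritical range was reached in \cite{HK23}. Later, Herr and Kinoshita \cite{HK21} used endpoint Strichartz estimates to treat small data of critical regularity for $d\geq5$, and for $d=4$ under a symmetry assumption. For $d=3$ we know of no proof of Theorem \ref{thm:main} other than the one in \cite{HK23}.

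That proof applies the nonlinear Loomis-Whitney inequality \cite{BCW05,BHT10} on three-dimensional slices of the Fourier space. This requires three transversal surfaces, and transversality fails on part of the resonant set. Most of \cite{HK23} is spent near that part, on nested Whitney decompositions and on almost orthogonality lemmas taken from \cite{Ki21}.

\subsection*{Strategy of proof}
We prove the same bilinear estimate as in \cite{HK23}, see Theorem \ref{thm:bil}, but we do not decompose according to transversality. There are three steps.
\begin{enumerate}
\item The Cauchy-Schwarz inequality, applied in all $d+1$ variables, bounds the relevant trilinear form by the measure of a set $\{g\in I,\ h\in J\}\subset\R^d$. Here $I$, $J$ are intervals and $g$, $h$ are quadratic polynomials.
\item A failure of transversality means that level surfaces of $g$ and $h$ touch. A direct computation shows that on the resonant set every such tangency is non-degenerate, and such a tangency costs only a logarithm.
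\item After a rescaling, all interactions, including high-low interactions and those with small $x$-frequencies, lie in one compact family. Hence the qualitative statement (2) gives uniform bounds.
\end{enumerate}

Several ingredients come from earlier work. The inequality in (1) is the argument by which Kinoshita and Schippa \cite[Theorem 4.3]{KS21} prove the nonlinear Loomis-Whitney inequality for transversal surfaces, and which they relate to \cite{KS15}. We use it without transversality. Non-degenerate critical points are used to bound sublevel sets of resonance functions by Correia, Oliveira and Silva \cite{COS24}. The two determinants which open the proof of Proposition \ref{prop:geo} appear in \cite{Ki21,HK23}, the coordinates used there are those of \cite{GH14}, and a dyadic decomposition of the largest $x$-frequency is also made in \cite{HK23}. The new points are (2) and (3). The only external results used in the proof are the standard linear estimates stated in the appendix.

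\subsection*{Outline of the paper}
Section \ref{sec:pre} contains notation, the Cauchy-Schwarz inequality and two sublevel set bounds. In Section \ref{sec:key} we state the bilinear estimate and reduce it to a single dyadic inequality. Step (2) is carried out in Section \ref{sec:geo}, and Section \ref{sec:end} completes the proof. The appendix recalls the contraction argument.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}\label{subsec:not}
Except in Remark \ref{rem:2d} we have $d\geq3$. Unless stated otherwise, constants implicit in $\lesssim$ and $\sim$ depend only on $d$ and $s$. Spatial frequencies are written $\zeta=(\xi,\eta)\in\R\times\R^{d-1}$, and space-time frequencies $\lambda=(\tau,\zeta)$. Put $\varphi(\zeta)=\xi|\zeta|^2$ and
\[
\|u\|_{X^{s,b}}=\big\|\LR{\zeta}^s\LR{\tau-\varphi(\zeta)}^b\,\widehat u(\tau,\zeta)\big\|_{L^2(\R^{d+1})}.
\]
The space $X^{s,b}_T$ consists of the restrictions to $|t|\leq T$ and carries the quotient norm.

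The letters $N,N_j,n,L_j$ denote numbers in $\{1,2,4,\dots\}$. In $\R$ or $\R^d$, let $D_1=\{|\cdot|\leq1\}$ and $D_N=\{N/2<|\cdot|\leq N\}$ for $N\geq2$, and set
\[
G_{N,L}=\{(\tau,\zeta)\,:\,\zeta\in D_N,\ \tau-\varphi(\zeta)\in D_L\}.
\]
The symbol $\int_*$ stands for integration over $\lambda_1+\lambda_2+\lambda_3=0$ with respect to $d\lambda_1d\lambda_2$, and
\[
\T=\T(f_1,f_2,f_3)=\int_*f_1(\lambda_1)f_2(\lambda_2)f_3(\lambda_3).
\]
Finally, for $\omega\in\R^d$ let
\[
q_\omega(\zeta)=\varphi(\zeta+\omega)-\varphi(\zeta)-\varphi(\omega).
\]
This is a quadratic polynomial in $\zeta$, and its Hessian is $\varphi''(\omega)$.

\subsection{A convolution estimate and sublevel set estimates}

\begin{lem}\label{lem:cs}
For $j=1,2,3$, let $A_j\subset\R^d$ be measurable, and let $f_j\geq0$ satisfy $\|f_j\|_{L^2}\leq1$ and vanish outside $S_j=\{(\tau,\zeta):\zeta\in A_j,\ |\tau-\varphi(\zeta)|\leq L_j\}$. Then $\T^2\leq2L_1\sup|E|$, where
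\[
E=\{\zeta\in A_1\,:\,-\zeta-\zeta_2\in A_3,\ \ q_{\zeta_2}(\zeta)\in I_3,\ \ q_{\zeta_3}(\zeta)\in I_2\}
\]
and the supremum is over $\zeta_j\in A_j$ and intervals $I_j$ of length $2L_j$, $j=2,3$.
\end{lem}
\begin{proof}
Two applications of the Cauchy-Schwarz inequality give
\begin{align*}
\T^2&\leq\int_{S_1}(f_2*f_3)(-\lambda)^2\,d\lambda\\
&\leq\int_{S_1}\Big(\int f_2(\lambda_2)^2\,\mathbf 1_{S_3}(-\lambda-\lambda_2)\,d\lambda_2\Big)\Big(\int f_3(\lambda_3)^2\,\mathbf 1_{S_2}(-\lambda-\lambda_3)\,d\lambda_3\Big)d\lambda\\
&\leq\sup_{\lambda_2\in S_2,\,\lambda_3\in S_3}\big|\{\lambda\in S_1\,:\,-\lambda-\lambda_2\in S_3,\ -\lambda-\lambda_3\in S_2\}\big|.
\end{align*}
Write $\lambda=(\varphi(\zeta)+\sigma,\zeta)$ with $|\sigma|\leq L_1$. Since $\varphi$ is odd, the condition $-\lambda-\lambda_2\in S_3$ means that $-\zeta-\zeta_2\in A_3$ and $|q_{\zeta_2}(\zeta)+\varphi(\zeta_2)-\tau_2-\sigma|\leq L_3$. The other condition is analogous. So for fixed $\sigma$, the variable $\zeta$ lies in a set of the form $E$.
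\end{proof}

\begin{lem}\label{lem:plane}
Let $U\subset\R^2$ be convex with diameter at most $2r$. Let $\psi$ be smooth, and suppose that $\nabla\psi$ is bi-Lipschitz on $U$. Then, for every bounded interval $J$,
\[
|\{y\in U:\psi(y)\in J\}|\lesssim|J|\log(2+r^2/|J|),
\]
with a constant depending only on the bi-Lipschitz constant.
\end{lem}
\begin{proof}
The set where $|\nabla\psi|\leq|J|^{1/2}$ has diameter $\lesssim|J|^{1/2}$, hence measure $\lesssim|J|$. For $\rho=2^k|J|^{1/2}$, $k\geq0$, the set $U_\rho=\{y\in U:\rho<|\nabla\psi(y)|\leq2\rho\}$ has diameter $\lesssim\rho$. It is therefore covered by $O(1)$ squares $Q$ of side $\sim\rho$, so small that one partial derivative of $\psi$ has modulus at least $\rho/2$ on all of $Q\cap U$. By Fubini's theorem, $|U_\rho\cap\{\psi\in J\}|\lesssim\rho\cdot|J|/\rho=|J|$. The values of $|\nabla\psi|$ lie in an interval of length $\lesssim r$, so only $O(\log(2+r^2/|J|))$ of the sets $U_\rho$ are non-empty.
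\end{proof}

\begin{defn}\label{def:nd}
A pair $(g,h)$ of smooth functions on $\R^d$ is \emph{non-degenerate at} $z$ if one of the following holds.
\begin{enumerate}
\item[(a)] $dg(z)$ and $dh(z)$ are linearly independent.
\item[(b)] $dg(z)\neq0$, $dh(z)=\gamma\,dg(z)$ for some $\gamma\in\R$, and the Hessian of $h-\gamma g$ at $z$ is a non-degenerate quadratic form on $\ker dg(z)$.
\end{enumerate}
\end{defn}
This property is unaffected by linear changes of variables and by multiplying $g$ or $h$ by non-zero constants.

\begin{lem}\label{lem:two}
Let $g(z)$ and $h(z)$ be smooth in $(z,p)$, where $p$ is a finite-dimensional parameter. Suppose that $(g,h)$ is non-degenerate at $z_0$ when $p=p_0$. Then there are open sets $U\ni z_0$, $V\ni p_0$ and a constant $C$ such that
\begin{equation}\label{eq:two}
|\{z\in U\cap\mathcal B\,:\,g(z)\in I,\ h(z)\in J\}|\leq C\,r^{d-3}\,|I|\,|J|\log(2+r^2/|J|)
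\end{equation}
for all $p\in V$, all $r>0$, all balls $\mathcal B$ of radius $r$ and all bounded intervals $I,J$.
\end{lem}
\begin{proof}
Choose orthonormal coordinates $z=(\varrho,y,y')\in\R\times\R^2\times\R^{d-3}$ centered at $z_0$, with $\ker dg(z_0)=\{\varrho=0\}$. In case (a) we arrange that $\partial_{y_1}h(z_0)\neq0$. In case (b) we let the $y$-plane be spanned by two eigenvectors of the form in Definition \ref{def:nd}.

By the implicit function theorem, for $(z,p)$ near $(z_0,p_0)$ we may replace the coordinate $\varrho$ by $t=g(z)$, with Jacobian bounded above and below. Write $\varrho=\varrho(t,y,y',p)$ and $\psi=h(\varrho,y,y')$, where $(t,y,y',p)$ ranges over a small box. Differentiating the identity $g(\varrho,y,y')=t$ at the base point gives $\nabla_y\varrho=0$ and $\nabla_y^2g+\partial_\varrho g\,\nabla_y^2\varrho=0$. Hence, at the base point, $\partial_{y_1}\psi\neq0$ in case (a), and in case (b) the matrix
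\[
\nabla_y^2\psi=\nabla_y^2h+\partial_\varrho h\,\nabla_y^2\varrho=\nabla_y^2(h-\gamma g)
\]
is invertible. After shrinking the box, either $|\partial_{y_1}\psi|$ is bounded below on it, or $y\mapsto\nabla_y\psi$ is bi-Lipschitz, uniformly in $(t,y',p)$.

Fix $(t,y',p)$. The values of $y$ in the box which lie in a given disc of radius $r$ and satisfy $\psi\in J$ have measure $O(|J|\log(2+r^2/|J|))$. This follows from Fubini's theorem in the first case and from Lemma \ref{lem:plane} in the second. It remains to integrate over $t\in I$ and over $y'$ in a ball of radius $r$.
\end{proof}

\section{The key bilinear estimate}\label{sec:key}
Theorem \ref{thm:main} is a standard consequence of the next result, see the appendix.

\begin{thm}\label{thm:bil}
Let $s>s_c$. There are $b\in(\frac12,1)$ and $b'\in(b-1,0)$ for which
\[
\|\partial_x(uv)\|_{X^{s,b'}}\lesssim\|u\|_{X^{s,b}}\|v\|_{X^{s,b}}.
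\]
\end{thm}

We will deduce it from one dyadic inequality, in the following setting.

\begin{ass}\label{ass}
For $j=1,2,3$, the function $f_j\geq0$ vanishes outside $G_{N_j,L_j}$ and satisfies $\|f_j\|_{L^2}\leq1$. Moreover, $n:=N_3\leq\min(N_1,N_2)$, and $N:=\max(N_1,N_2)\leq2\min(N_1,N_2)$.
\end{ass}
The last condition is no restriction, since $\T=0$ if it fails. Note that the assumption is symmetric in the indices $1$ and $2$. We write
\[
\Lambda=(L_1L_2L_3)^{\frac12},\qquad m=\max\Big\{|\xi_1|,\,|\xi_2|,\,\frac Nn|\xi_3|\Big\},\qquad
\W=\int_*m\,f_1(\lambda_1)f_2(\lambda_2)f_3(\lambda_3).
\]
Since $m\leq N$ on the support of the integrand, we have $\W\leq N\T$.

\begin{prop}\label{prop:dyadic}
Under Assumption \ref{ass}, $\ \W\lesssim n^{s_c}(\log2n)^{\frac12}\Lambda$.
\end{prop}

\subsection{Reductions}
We first record what Lemma \ref{lem:cs} gives when at most one of the two polynomial constraints is used. Estimates of this type are well known.

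\begin{lem}\label{lem:easy}
Under Assumption \ref{ass},
\begin{align}
\T^2&\lesssim n^dL_j&&(j=1,2),\label{eq:e1}\\
\T^2&\lesssim n^{d+2}N^{-2}L_jL_3&&(j=1,2),\label{eq:e2}\\
\T^2&\lesssim n^{d-3}\log(2n)\,L_iL_j&&(1\leq i<j\leq3,\ n\geq2).\label{eq:e3}
\end{align}
\end{lem}
\begin{proof}
By symmetry it suffices to prove the estimates which contain $L_1$. Apply Lemma \ref{lem:cs} with $A_j=D_{N_j}$. The set $E$ lies in the ball $\mathcal B=\{|\zeta+\zeta_2|\leq n\}$, which gives \eqref{eq:e1}.

If $n>N/16$, then \eqref{eq:e2} follows from \eqref{eq:e1}. Otherwise, since $|\zeta|^2\leq\partial_\xi\varphi(\zeta)\leq3|\zeta|^2$ and $|\zeta_2|\geq N/4$, we have
\[
-\partial_\xi q_{\zeta_2}\geq(3N/16)^2-3n^2\gtrsim N^2\quad\text{on }\mathcal B.
\]
Thus $|E|\lesssim n^{d-1}N^{-2}L_3$, and \eqref{eq:e2} follows.

For \eqref{eq:e3}, let $\omega=(\xi,\eta)$ be $\zeta_2$ or $\zeta_3$, so that $|\omega|\geq n/2$. The eigenvalues of $\frac12\varphi''(\omega)$ are $2\xi+|\omega|$, $2\xi-|\omega|$ and $\xi$. At least two of them have modulus in $[|\omega|/3,3|\omega|]$. Apply Lemma \ref{lem:plane} to $q_\omega/|\omega|$ on the planes parallel to the two corresponding eigenvectors. For $|I|\geq1$ this yields
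\[
|\{\zeta\in\mathcal B:q_\omega(\zeta)\in I\}|\lesssim n^{d-2}|I|\,\frac{\log(2+n^2|\omega|)}{|\omega|}\lesssim n^{d-3}\log(2n)\,|I|,
\]
because the quotient is decreasing in $|\omega|$. The choice $\omega=\zeta_3$ gives the case $(i,j)=(1,2)$, and $\omega=\zeta_2$ gives the case $(1,3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bil}, assuming Proposition \ref{prop:dyadic}]
Fix $\theta\in(0,1)$ so small that $\e:=s-s_c-(d+2)\theta>0$, and let $b=\frac12+\frac\theta8$ and $b'=-\frac12+\frac\theta4$. By duality, we have to bound
\begin{equation}\label{eq:dual}
\int_*|\xi_l|\,|\widehat u_1(\lambda_1)\widehat u_2(\lambda_2)\widehat u_3(\lambda_3)|
\end{equation}
by the product of the norms, where $u_l$ is measured in $X^{-s,-b'}$ and the other two functions in $X^{s,b}$. Split each $\widehat u_j$ according to the sets $G_{N_j,L_j}$. If we allow any $l\in\{1,2,3\}$, it suffices to sum the terms in which $N_1,N_2,N_3$ are as in Assumption \ref{ass}.

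Put $M=n$ if $l\in\{1,2\}$ and $M=N$ if $l=3$. By \eqref{eq:e2} in the first case and \eqref{eq:e1} in the second,
\[
\W\leq N\T\lesssim M^{\frac d2+1}L_l^{-\frac12}\Lambda .
\]
Raise this to the power $\theta$ and multiply by the power $1-\theta$ of the bound in Proposition \ref{prop:dyadic}. Since $n^{-s_c}\leq M^{1/2}$ and $\log2n\lesssim M^\theta$, we obtain
\[
\W\lesssim n^{s_c}M^{(d+2)\theta}L_l^{-\frac\theta2}\Lambda.
\]
Let $c_j(N_j)$ be the norm, in the respective space, of the part of $u_j$ with $\zeta\in D_{N_j}$. Recall that $|\xi_1|,|\xi_2|\leq m$ and $|\xi_3|\leq\frac nNm$. The contribution of one dyadic term to \eqref{eq:dual} is therefore at most a constant times
\[
K\,(L_1L_2L_3)^{-\frac\theta8}\,c_1(N_1)c_2(N_2)c_3(n),
\]
where $K=n^{-s}n^{s_c+(d+2)\theta}=n^{-\e}$ if $l\in\{1,2\}$, and
\[
K=\frac nN\,n^sN^{-2s}\,n^{s_c}N^{(d+2)\theta}=\Big(\frac nN\Big)^{1+s+s_c}N^{-\e}\leq n^{-\e}\quad\text{if }l=3.
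\]
The last inequality holds because $s>s_c\geq-\frac12$. The sums over $L_1,L_2,L_3$ and $n$ are geometric, and the sum over $N_1\sim N_2$ is handled by the Cauchy-Schwarz inequality.
\end{proof}

\section{Proof of the key bilinear estimate: Tangencies}\label{sec:geo}
In this section $z=(\xi,\eta)$ and $z_j=(\xi_j,\eta_j)$ denote points of $\R^d$. In Section \ref{sec:end} they will be rescaled frequencies. For $\kappa\geq0$ let
\begin{align*}
\varphi_\kappa(z)&=\xi(\kappa^2\xi^2+|\eta|^2),\\
B_\kappa(z_1,z_2,z_3)&=3\kappa^2\xi_1\xi_2\xi_3+\xi_1\,\eta_2\cdot\eta_3+\xi_2\,\eta_1\cdot\eta_3+\xi_3\,\eta_1\cdot\eta_2 .
\end{align*}
The form $B_\kappa$ is symmetric and trilinear, and $B_\kappa(z,z,z)=3\varphi_\kappa(z)$. Consequently $d\varphi_\kappa(z)=B_\kappa(\cdot,z,z)$ and
\begin{equation}\label{eq:polar}
\varphi_\kappa(z+z')-\varphi_\kappa(z)-\varphi_\kappa(z')=B_\kappa(z,z+z',z').
\end{equation}
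We consider the following two polynomials, which depend on the parameter $p=(\kappa,\mu,z_2,z_3)$:
\begin{equation}\label{eq:gh}
g(z)=B_\kappa(z,z+z_2,z_2),\qquad h(z)=B_\kappa(z,z+\mu z_3,z_3).
\end{equation}

\begin{prop}\label{prop:geo}
Let $\kappa,\mu\geq0$, and let $z_1,z_2,z_3\in\R^d\setminus\{0\}$ satisfy
\[
z_1+z_2+\mu z_3=0,\qquad B_\kappa(z_1,z_2,z_3)=0,\qquad\varphi_\kappa(z_1)\neq0.
\]
Then $(g,h)$ is non-degenerate at $z_1$.
\end{prop}
\begin{proof}
All derivatives of $g$ and $h$ are evaluated at $z_1$. We have
\[
dg=d\varphi_\kappa(\mu z_3)-d\varphi_\kappa(z_1),\qquad dh=B_\kappa(\cdot,z_1-z_2,z_3),\qquad\mu\,dh=d\varphi_\kappa(z_2)-d\varphi_\kappa(z_1).
\]
Assume that $dg$ and $dh$ are linearly dependent. We must verify (b) in Definition \ref{def:nd}.

\smallskip
\emph{Step 1: Reduction to a plane.} From $\nabla_\eta g=2(\mu^2\xi_3\eta_3-\xi_1\eta_1)$ and $\nabla_\eta h=2(\xi_3\eta_1-\xi_2\eta_3)$ we get
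\[
0=\nabla_\eta g\wedge\nabla_\eta h=-4(\xi_1^2+\xi_1\xi_2+\xi_2^2)\,\eta_1\wedge\eta_3 .
\]
As $\xi_1\neq0$, the vectors $\eta_1,\eta_2,\eta_3$ lie on one line through the origin. Write $\eta=(\nu,\eta')\in\R\times\R^{d-2}$. After a rotation, $\eta_j'=0$ for all $j$. Expanding the remaining $2\times2$ determinant gives
\[
0=\partial_\xi g\,\partial_\nu h-\partial_\nu g\,\partial_\xi h=(\xi_3\nu_1-\xi_1\nu_3)\,F,\qquad
F=3\kappa^2(\xi_1^2+\xi_2^2+\mu^2\xi_3^2)-(\nu_1^2+\nu_2^2+\mu^2\nu_3^2).
\]
If $\xi_3\nu_1-\xi_1\nu_3$ vanished, then $z_2$ and $z_3$ would be non-zero multiples of $z_1$, and $B_\kappa(z_1,z_2,z_3)$ would be a non-zero multiple of $\varphi_\kappa(z_1)$. Hence $F=0$. This forces $\kappa>0$, since $\varphi_0(z_1)\neq0$ would imply $\nu_1\neq0$.

We can thus pass to the coordinates $(\alpha,\beta,\eta')$, where $\alpha=\sqrt3\kappa\xi+\nu$ and $\beta=\sqrt3\kappa\xi-\nu$. Dropping a common positive factor from $\varphi_\kappa$, $B_\kappa$, $g$ and $h$, we have
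\[
\varphi_\kappa=\tfrac13(\alpha^3+\beta^3)+(\alpha+\beta)|\eta'|^2 .
\]
At a point $z=(\alpha,\beta,0)$, therefore,
\[
d\varphi_\kappa(z)=(\alpha^2,\beta^2,0),\qquad H(z):=B_\kappa(z,\cdot,\cdot)=\diag\big(\alpha,\beta,(\alpha+\beta)\mathrm{Id}\big).
\]
The Hessians of $g$ and $h$ are $2H(z_2)$ and $2H(z_3)$. The equations $B_\kappa(z_1,z_2,z_3)=0$ and $F=0$ read
\begin{equation}\label{eq:ab}
\alpha_1\alpha_2\alpha_3+\beta_1\beta_2\beta_3=0,\qquad\alpha_1\beta_1+\alpha_2\beta_2+\mu^2\alpha_3\beta_3=0.
\end{equation}

\smallskip
\emph{Step 2: The case $\mu=0$.} Here $z_2=-z_1$, so $\alpha_1\beta_1=0$. By symmetry, let $\beta_1=0\neq\alpha_1$. Then \eqref{eq:ab} gives $\alpha_3=0$, and so $\beta_3\neq0$. It follows that $dg=(-\alpha_1^2,0,0)\neq0$ and $dh=2H(z_3)z_1=0$. The Hessian $2\diag(0,\beta_3,\beta_3\mathrm{Id})$ of $h$ is non-degenerate on $\ker dg=\{\alpha=0\}$, as required.

\smallskip
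\emph{Step 3: The case $\mu>0$.} Replacing $(\mu,z_3)$ by $(1,\mu z_3)$ only multiplies $h$ by $\mu$, so let $\mu=1$. With $\gamma_j=\alpha_j\beta_j$ we have
\[
\sum_j\alpha_j=\sum_j\beta_j=\sum_j\gamma_j=0,\qquad c:=\alpha_1\alpha_2\alpha_3=-\beta_1\beta_2\beta_3 .
\]
We claim that $c\neq0$. Otherwise $\alpha_i=\beta_j=0$ for some $i,j$, and $i\neq j$ because $z_i\neq0$. For the third index $k$ we would have $\alpha_k=-\alpha_j\neq0$ and $\beta_k=-\beta_i\neq0$, so that $\gamma_1+\gamma_2+\gamma_3=\gamma_k\neq0$. Thus none of the $\alpha_j,\beta_j,\gamma_j$ vanishes.

The $\alpha_j$ are the roots of a polynomial of the form $t^3+c't-c$. Hence $\sum_j\gamma_j\alpha_j^2=\sum_j\beta_j(c-c'\alpha_j)=0$, and in the same way $\sum_j\gamma_j\beta_j^2=0$. Therefore
\begin{equation}\label{eq:dep}
\gamma_3\,dg+\gamma_2\,dh=\sum_j\gamma_j\,d\varphi_\kappa(z_j)=0 .
\end{equation}
The Hessian of $\gamma_3g+\gamma_2h$ is $2H(\gamma_3z_2+\gamma_2z_3)$, and
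\[
\gamma_3z_2+\gamma_2z_3=(-\alpha_2\alpha_3\beta_1,\,-\beta_2\beta_3\alpha_1,\,0)=\frac c{\gamma_1}(-\beta_1^2,\,\alpha_1^2,\,0).
\]
So this Hessian is a non-zero multiple of
\[
H_0=\diag\big(-\beta_1^2,\ \alpha_1^2,\ (\alpha_1^2-\beta_1^2)\mathrm{Id}\big).
\]

Let $\alpha_*=\alpha_2-\alpha_3$ and $\beta_*=\beta_2-\beta_3$. In these variables, \eqref{eq:ab} becomes
\begin{equation}\label{eq:star}
\alpha_1\alpha_*^2+\beta_1\beta_*^2=\alpha_1^3+\beta_1^3,\qquad\alpha_*\beta_*=-3\alpha_1\beta_1 .
\end{equation}
In particular $dg-dh=(\alpha_1\alpha_*,\beta_1\beta_*,0)\neq0$, and by \eqref{eq:dep} this is a multiple of $dg$. Hence $dg\neq0$, and $\ker dg$ is the sum of the $\eta'$-space and the line through $e=(\beta_1\beta_*,-\alpha_1\alpha_*,0)$. These two subspaces are orthogonal with respect to $H_0$. It remains to show that $H_0(e,e)\neq0$ and $\alpha_1^2\neq\beta_1^2$.

Put $P=\alpha_1^3$, $Q=\beta_1^3$, $X=\alpha_1\alpha_*^2$ and $Y=\beta_1\beta_*^2$. Then $H_0(e,e)=PX-QY$. By \eqref{eq:star} and $\varphi_\kappa(z_1)\neq0$,
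\[
X+Y=P+Q\neq0,\qquad XY=9PQ\neq0 .
\]
If $PX=QY$, then $(P+Q)X=Q(X+Y)$, so $X=Q$ and $Y=P$, which contradicts $XY=9PQ\neq0$. If $\alpha_1^2=\beta_1^2$, then $P=Q$, which leads to the contradiction $(X-Y)^2=4P^2-36P^2<0$.
\end{proof}

Compactness turns this into a uniform statement. Let $\mathcal K$ be the compact set of all $(\kappa,\mu,z_1,z_2,z_3)\in[0,1]^2\times\R^{3d}$ such that
\[
z_1+z_2+\mu z_3=0,\qquad\tfrac12\leq\max_j|\xi_j|\leq1,\qquad\tfrac14\leq|(\kappa\xi_j,\eta_j)|\leq1\quad(j=1,2,3).
\]

\begin{cor}\label{cor:unif}
There are $\delta,C>0$, depending only on $d$, with the following property. Let $\kappa,\mu\in[0,1]$, and let $Q_1,Q_2,Q_3\subset\R^d$ be measurable sets of diameter at most $\delta$ such that $\{(\kappa,\mu)\}\times Q_1\times Q_2\times Q_3$ meets $\mathcal K$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $|B_\kappa|\geq\delta$ on $Q_1\times Q_2\times Q_3$.
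\item[(ii)] Possibly after interchanging $Q_1$ and $Q_2$, the polynomials \eqref{eq:gh} satisfy \eqref{eq:two} with $U=Q_1$, for all $z_2\in Q_2$ and $z_3\in Q_3$.
\end{enumerate}
\end{cor}
\begin{proof}
Consider a point of $\mathcal K$. If $B_\kappa(z_1,z_2,z_3)\neq0$ there, then $|B_\kappa|$ is bounded below on a neighborhood of the point in $\R^{2+3d}$.

Suppose instead that $B_\kappa(z_1,z_2,z_3)=0$. Then $\xi_1$ and $\xi_2$ do not both vanish. Indeed, otherwise $\xi_3\neq0$ and $\mu\xi_3=0$, so $\mu=0$, $\eta_2=-\eta_1\neq0$, and $B_\kappa(z_1,z_2,z_3)=-\xi_3|\eta_1|^2\neq0$. Interchanging the indices $1$ and $2$ if necessary, we get $\varphi_\kappa(z_1)=\xi_1|(\kappa\xi_1,\eta_1)|^2\neq0$. By Proposition \ref{prop:geo} and Lemma \ref{lem:two}, the point has a neighborhood $\{z_1\in U,\ (\kappa,\mu,z_2,z_3)\in V\}$ such that \eqref{eq:two} holds for $U$ and $V$.

Finitely many neighborhoods of these two kinds cover $\mathcal K$. By the Lebesgue number lemma, if $\delta$ is small enough, then $\{(\kappa,\mu)\}\times Q_1\times Q_2\times Q_3$ is contained in one of them.
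\end{proof}

\section{Proof of the key bilinear estimate: Conclusion}\label{sec:end}

\begin{proof}[Proof of Proposition \ref{prop:dyadic}]
For $n=1$ the claim follows from $\W\leq N\T$ and \eqref{eq:e2}. Let $n\geq2$ and $\mu=n/N$. For $\kappa\in\{1,\frac12,\frac14,\dots\}$, let $\W_\kappa$ be the part of $\W$ where $\kappa N/2<m\leq\kappa N$. Since $\W=\sum_\kappa\W_\kappa$, it is enough to show that
\begin{equation}\label{eq:goal}
\W_\kappa\lesssim\kappa^{\frac12}n^{s_c}(\log2n)^{\frac12}\Lambda .
\end{equation}

Let $S(\xi,\eta)=(\kappa\xi,\eta)$, so that $\varphi(NSz)=\kappa N^3\varphi_\kappa(z)$, and substitute
\[
\zeta_1=NSz_1,\qquad\zeta_2=NSz_2,\qquad\zeta_3=nSz_3 .
\]
Wherever the integrand of $\W_\kappa$ is non-zero, we have $(\kappa,\mu,z_1,z_2,z_3)\in\mathcal K$, and in particular $|z_j|\leq2$. Partition the ball $\{|z|\leq2\}$ into $O(1)$ measurable sets of diameter at most $\delta$. Then $\W_\kappa$ is at most $\kappa N$ times a sum of $O(1)$ terms
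\[
\T'=\T(f_1\mathbf 1_{\R\times A_1},f_2\mathbf 1_{\R\times A_2},f_3\mathbf 1_{\R\times A_3}),\qquad A_1=NSQ_1,\quad A_2=NSQ_2,\quad A_3=nSQ_3,
\]
where $Q_1,Q_2,Q_3$ are members of the partition to which Corollary \ref{cor:unif} applies. Thus \eqref{eq:goal} follows from
\begin{equation}\label{eq:goal2}
\T'^2\lesssim\kappa^{-1}N^{-2}n^{d-4}\log(2n)\,L_1L_2L_3 .
\end{equation}

In case (i) of Corollary \ref{cor:unif}, we may assume that the integrand of $\T'$ is non-zero at some point. At that point, by \eqref{eq:polar},
\[
L_1+L_2+L_3\geq|\varphi(\zeta_1)+\varphi(\zeta_2)+\varphi(\zeta_3)|=\kappa N^2n\,|B_\kappa(z_1,z_2,z_3)|\geq\delta\kappa N^2n .
\]
Hence \eqref{eq:goal2} follows from \eqref{eq:e3}, applied with the two smallest of $L_1,L_2,L_3$.

In case (ii), we may assume by symmetry that no interchange is needed, and we use Lemma \ref{lem:cs}. For $\zeta=NSz$ we have $d\zeta=\kappa N^d\,dz$ and, by \eqref{eq:polar},
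\[
q_{\zeta_2}(\zeta)=\kappa N^3\,g(z),\qquad q_{\zeta_3}(\zeta)=\kappa N^2n\,h(z).
\]
So $\zeta\in E$ implies that $z\in Q_1$, $|z+z_2|\leq2\mu$, $g(z)\in I$ and $h(z)\in J$, where $I$ and $J$ are intervals with
\[
|I|=\frac{2L_3}{\kappa N^3},\qquad|J|=\frac{2L_2}{\kappa N^2n}.
\]
Now apply \eqref{eq:two} with $r=2\mu$. Since $r^2/|J|\leq2n^3$, we find
\[
\T'^2\lesssim L_1\cdot\kappa N^d\cdot\Big(\frac nN\Big)^{d-3}\frac{L_3}{\kappa N^3}\cdot\frac{L_2}{\kappa N^2n}\,\log(2n),
\]
which is \eqref{eq:goal2}.
\end{proof}

\begin{rem}\label{rem:2d}
The same argument proves Theorems \ref{thm:bil} and \ref{thm:main} for $d=2$ and $s>-1/4$, which is the local well-posedness result of \cite{Ki21}. In place of Lemma \ref{lem:plane}, use the elementary bound $|\{\psi\in J\}|\lesssim|J|^{1/2}$ for a function on an interval with $|\psi''|\gtrsim1$. The right-hand side of \eqref{eq:two} then becomes $C|I||J|^{1/2}$. Since $\varphi''(\omega)$ has an eigenvalue of size $|\omega|$, the bound \eqref{eq:e3} becomes $\T^2\lesssim n^{1/2}L_iL_j$. Section \ref{sec:geo} is unchanged, except that the variable $\eta'$ is absent. Both cases above then give $\T'^2\lesssim\kappa^{-1}N^{-2}n^{-1/2}L_1L_2L_3$, so $\W\lesssim n^{-1/4}\Lambda$. The summation in Section \ref{sec:key} goes through with $s_c$ replaced by $-1/4$.
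\end{rem}

\appendix
\section{Proof of Theorem \ref{thm:main}}
Let $b,b'$ be as in Theorem \ref{thm:bil}, and put $a=1-b+b'>0$ and $U(t)=e^{-t\partial_x\Delta}$. Since $-\frac12<b'<0$ and $\frac12<b<b'+1$, we have $X^{s,b}_T\subset C([-T,T];H^s)$ and, for $0<T\leq1$,
\[
\|U(t)u_0\|_{X^{s,b}_T}\lesssim\|u_0\|_{H^s},\qquad
\Big\|\int_0^tU(t-t')f(t')\,dt'\Big\|_{X^{s,b}_T}\lesssim T^a\|f\|_{X^{s,b'}},
\]
see \cite[Section 2, in particular Lemma 2.1]{GTV97}. If $s<0$, we interpret $\partial_x(uv)$ as the limit in $X^{s,b'}$ of the same expression for spatial frequency truncations of $u$ and $v$. This limit exists by Theorem \ref{thm:bil}, and it is local in time. Hence the map
\[
\Gamma u=U(t)u_0+\int_0^tU(t-t')\,\partial_xu^2(t')\,dt'
\]
satisfies
\begin{align*}
\|\Gamma u\|_{X^{s,b}_T}&\leq C\|u_0\|_{H^s}+CT^a\|u\|_{X^{s,b}_T}^2,\\
\|\Gamma u-\Gamma v\|_{X^{s,b}_T}&\leq CT^a\|u+v\|_{X^{s,b}_T}\|u-v\|_{X^{s,b}_T}.
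\end{align*}
If $\|u_0\|_{H^s}<R$ and $8C^2RT^a\leq1$, then $\Gamma$ is a contraction on the closed ball of radius $2CR$, and its fixed point depends on $u_0$ in a Lipschitz manner. The Picard iterates are polynomials in $u_0$, are real for real $u_0$, and converge uniformly on the ball $\|u_0\|_{H^s}<R$ of complex data. So the solution is analytic in $u_0$, and it is real for real $u_0$.

Finally, by the second inequality, two solutions in $X^{s,b}_T$ which agree at one time also agree on a neighborhood of that time. This proves uniqueness. \qed

\end{document}
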